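\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}

\newenvironment{proof}{\noindent {\bf Proof:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\clp}{\mathsf{CLP}}
\newcommand{\K}{\mathcal{K}}

\title{On the Integrality Gap of ($1$, $\epsilon$)-Restricted Max-Min Fair Allocation:\\ Factor $2$ up to One Light Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $(1,\epsilon)$-restricted max-min fair allocation problem, indivisible items of weight $1$ (heavy) or $\epsilon$ (light) are given to agents who are interested in them, and the goal is to maximize the smallest total weight that an agent receives. Let $\opt$ be the optimum and $T^*$ the value of the configuration-LP. Chan, Tang and Wu~\cite{CTW} proved that the integrality gap $T^*/\opt$ is at most $3$ and can be as large as $2$. Haxell and Szab\'o~\cite{HS} improved the upper bound except when $\epsilon/T^*\in\{\frac13,\frac16\}$, reaching $2.479$ as $\epsilon/T^*$ tends to $0$.

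We prove that $T^*\leq 2\cdot\opt+\epsilon$ for every instance. Hence the worst-case gap tends to $2$ as $\epsilon/T^*$ tends to $0$. The additive term can be dropped when $\lceil T^*/\epsilon\rceil$ is even or at most $3$. This gives the optimal bound $2$ in both exceptional cases of Haxell and Szab\'o, and the bound $\frac52$ for all instances.

The proofs bound the homological connectivity of complexes defined by Hall's condition, and the main tool is the Brascamp--Lieb variance inequality. They do not give a polynomial-time algorithm for finding the allocation.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{restricted max-min fair allocation problem}, also called the restricted Santa Claus problem, has a set $A$ of agents and a set $B$ of items. Item $j$ has a weight $w_j>0$, and agent $i$ is interested in a set $B_i\subseteq B$. We write $w(S)=\sum_{j\in S}w_j$, and use the same notation for other vectors. An allocation gives the agents pairwise disjoint sets, the set of agent $i$ being contained in $B_i$. Its value is the smallest weight of one of these sets, and $\opt$ is the largest value of an allocation.

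The simplest relaxation is the \emph{Assignment-LP} (ALP), in which items may be split. Bez\'akov\'a and Dani~\cite{BD} showed that it can be rounded with an additive loss.

\begin{fact}[Rounding the ALP~\cite{BD}]\label{fact:BD}
If the items can be assigned fractionally so that each agent $i$ receives weight at least $T$ from $B_i$, then there is an allocation of value at least $T-\max_{j\in B} w_j$.
\end{fact}

This says nothing when a single item is worth $T$. For that situation Bansal and Sviridenko~\cite{BS} introduced the \emph{Configuration-LP}. For $T>0$, let $C(i,T)=\{S\subseteq B_i: w(S)\geq T\}$ be the set of \emph{bundles} of agent $i$. The program $\clp(T)$ asks for numbers $x_{i,S}\geq 0$, for $i\in A$ and $S\in C(i,T)$, such that
\begin{align*}
\sum_{S\in C(i,T)} x_{i,S} \geq 1 \quad \forall i\in A, \qquad\qquad
\sum_{i\in A}\ \sum_{S\in C(i,T):\, j\in S} x_{i,S} \leq 1 \quad \forall j\in B.
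\end{align*}
Every solution of $\clp(T)$ yields a fractional assignment as in Fact~\ref{fact:BD}.

\begin{definition}[Integrality Gap]
We denote by $T^*$ the largest $T$ for which $\clp(T)$ has a solution ($T^*=0$ if there is none). The \emph{integrality gap} of an instance with $T^*>0$ is $T^*/\opt$.
\end{definition}

Since $T^*$ can be approximated to any fixed accuracy in polynomial time~\cite{BS}, a bound on the gap gives an efficient estimate of $\opt$. Feige~\cite{Feige} proved that the gap is bounded by a constant. Asadpour, Feige and Saberi~\cite{AFS} obtained the bound $4$ from the alternating trees of Haxell~\cite{Haxell}, and finer analyses of these trees gave $3.834$~\cite{JR,CM18} and $3.808$~\cite{CM19}. Haxell and Szab\'o~\cite{HS} brought topological methods to the problem and obtained $3.534$, which Boehmer and Huang~\cite{BH} recently lowered to $3.4$. The best known lower bound is $2$.

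\subsection{The $(1,\epsilon)$-Restricted Allocation Problem}

In the $(1,\epsilon)$-restricted problem there are only two weights. An item is \emph{heavy} if $w_j=1$ and \emph{light} if $w_j=\epsilon$, where $0<\epsilon<1$. Chan, Tang and Wu~\cite{CTW} proved that the gap in this case is at most $3$, and gave an instance with gap $2$. Extending~\cite{BD,Golovin}, they also showed that for each $\epsilon\leq\frac12$ it is NP-hard to approximate $\opt$ within a factor below $2$.

The best previous bounds are those of Haxell and Szab\'o~\cite{HS}, which depend on the ratio $\epsilon/T^*$. Their bound is smaller than $3$ unless this ratio is $\frac13$ or $\frac16$, it is at most $2.75$ for most ratios, and it falls below $2.479$ as the ratio tends to $0$. Thus $3$ remained the best bound valid for all instances. They asked in particular whether there is an instance with $\epsilon=\frac13$ and $T^*=1$ that has no allocation of value $\frac23$.

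\subsection{Summary of Our Results}

Our main result matches the lower bound $2$ up to the weight of one light item.

\begin{theorem}[Integrality Gap]\label{th:gap}
Every instance of the $(1,\epsilon)$-restricted allocation problem satisfies
\[
T^*\leq 2\cdot\opt+\epsilon \qquad\text{and}\qquad T^*\leq \tfrac52\cdot\opt.
\]
Moreover, $T^*\leq 2\cdot\opt$ unless $T^*<2$ and $\lceil T^*/\epsilon\rceil$ is an odd number that is at least $5$.
\end{theorem}

For example, the gap is at most $\frac{2}{1-\epsilon}$ whenever $T^*\geq 1$. It also follows that, for any fixed $\delta>0$, $\opt$ can be estimated within a factor $\frac52+\delta$ in polynomial time. We deduce Theorem~\ref{th:gap} from the next two theorems, in which $k=\lceil T/\epsilon\rceil$ is the number of light items needed to form a bundle. The first is proved in Section~\ref{sec:gap}.

\begin{theorem}[Half of a Bundle]\label{th:half}
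If $\clp(T)$ is feasible, then there is an allocation in which every agent receives a heavy item or $\max\{1,\lfloor k/2\rfloor\}$ light items.
\end{theorem}

The corresponding number in~\cite{CTW} is $\lceil k/3\rceil$. For $k=3$ both numbers equal $1$, and we treat this case separately (Section~\ref{sec:three}). The result shows that the instance asked for by Haxell and Szab\'o does not exist.

\begin{theorem}[Two out of Three]\label{th:three}
If $\clp(T)$ is feasible and $k=3$, then there is an allocation in which every agent receives a heavy item or two light items.
\end{theorem}

The instance with gap $2$ in~\cite{CTW} has $k=2$. We show that the factor $2$ is also needed for large bundles, so that Theorem~\ref{th:half} is optimal for every even $k$ (Section~\ref{sec:lower}).

\begin{theorem}[Tightness]\label{th:lower}
For every integer $r\geq 1$ and every $\epsilon\leq\frac1{2r}$, there is a $(1,\epsilon)$-restricted instance for which $\clp(2r\epsilon)$ is feasible and $\opt=r\epsilon$.
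\end{theorem}

The proof of Theorem~\ref{th:half} also works when the light items have different weights.

\begin{theorem}[General Weights]\label{th:general}
Suppose that $\clp(T)$ is feasible for a restricted instance with arbitrary weights, and let $\delta>0$. Then there is an allocation in which every agent receives an item of weight more than $\delta$, or items of total weight at least $\frac T2-\delta$.
\end{theorem}

We do not prove that the gap is at most $2$ for all $(1,\epsilon)$-restricted instances. For odd $k\geq5$, the best possible number of light items in Theorem~\ref{th:half} is $\frac{k-1}2$ or $\frac{k+1}2$, and we leave open which one it is. Nor do we improve the bound $3.4$ for arbitrary weights.

Like~\cite{HS,BH}, we obtain the allocation from the topological version of Hall's theorem, and we handle heavy items as in~\cite{HS}. The difference lies in the light items. In~\cite{HS,BH}, a vertex of the complex specifies the items that an agent finally receives, and connectivity is bounded mainly by deleting and exploding edges of a graph. Our vertices are the whole bundles of the LP solution, and a face is a set of bundles whose items \emph{can} be divided suitably. We then find weights on the faces under which no small cycle is orthogonal to all boundaries.

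\subsection{Other Related Work}

\paragraph{Approximation Algorithms.}
For the restricted problem, the polynomial-time local search of Annamalai, Kalaitzis and Svensson~\cite{AKS} was improved to ratio $4+\delta$ by Cheng and Mao~\cite{CM19} and by Davies, Rothvoss and Zhang~\cite{DRZ}. The latter paper also contains an algorithmic counterpart of Theorem~\ref{th:general}, with leading term about $T/3$ in place of $T/2$.

\paragraph{Vanishing of Homology.}
Proving that real homology vanishes by means of local positivity goes back to Garland~\cite{Garland}. Aharoni, Berger and Meshulam~\cite{ABM} used this method to bound the connectivity of matching complexes by fractional parameters, and their theorem is an ingredient of~\cite{BH}. Section~\ref{sec:three} follows their approach, but needs non-uniform weights and applies to a complex that is not defined by a graph. In Section~\ref{sec:gap} we fill a cycle separately for each value of a continuous parameter, and then control the dependence on the parameter by an $L^2$ estimate. This scheme is modeled on Skoda's division theorem in complex analysis~\cite{Skoda}.

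\section{Integrality Gap for Configuration LP}\label{sec:gap}

We first derive Theorem~\ref{th:gap} from Theorems~\ref{th:half} and~\ref{th:three}. The rest of the section proves Theorems~\ref{th:half} and~\ref{th:general}.

\medskip
\begin{proofof}{Theorem~\ref{th:gap}}
If $T^*\geq 2$, then Fact~\ref{fact:BD} gives $\opt\geq T^*-1\geq T^*/2$. So let $0<T^*<2$ and $k=\lceil T^*/\epsilon\rceil$. A heavy item is worth more than $T^*/2$. If $k$ is even or $k\leq 3$, then the two theorems give every agent a heavy item or at least $k/2$ light items, so $\opt\geq T^*/2$. Otherwise $k\geq5$ is odd, and $\frac{k-1}2$ light items have weight at least $\frac{T^*-\epsilon}2$ and at least $\frac{k-1}{2k}T^*\geq\frac25T^*$.
\end{proofof}

\subsection{Reducing to Light Bundles}

A \emph{complex} $\K$ on a finite set $V$ is a family of subsets of $V$, called faces, that contains $\emptyset$ and is closed under taking subsets. For $U\subseteq V$, the complex $\K[U]$ consists of the faces contained in $U$.

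We write chains in the real exterior algebra with generators $e_v$, $v\in V$. Fix an order on $V$, and let $e_\sigma$ be the ordered wedge product of the $e_v$ with $v\in\sigma$, so that $e_\emptyset=1$. The boundary map is given by $\partial 1=0$ and $\partial(e_v\wedge c)=c-e_v\wedge\partial c$. A \emph{chain of size $s$} in $\K$ is a linear combination of the $e_\sigma$ with $\sigma\in\K$ and $|\sigma|=s$. It is a \emph{cycle} if its boundary is zero.

\begin{definition}[Connectivity]
We denote by $\eta(\K)$ the least $s\geq0$ such that $\K$ has a cycle of size $s$ that is not the boundary of a chain in $\K$. If there is no such $s$, then $\eta(\K)=\infty$.
\end{definition}

Equivalently, $\eta(\K)=1+\min\{d:\tilde H_d(\K;\mathbb R)\neq0\}$. A complex with a nonempty face has $\eta\geq1$. The \emph{join} of complexes on disjoint sets consists of all unions of one face from each, and by the K\"unneth formula $\eta$ is additive under joins. The following theorem is due to Aharoni and Haxell~\cite{AH} and Meshulam~\cite{Meshulam}; see~\cite[Proposition 5.1]{ABM} for this formulation over the reals.

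\begin{fact}[Topological Hall Theorem]\label{fact:hall}
Let $\K$ be a complex on the disjoint union of sets $V_i$, $i\in A$. If $\eta(\K[\bigcup_{i\in I}V_i])\geq|I|$ for every nonempty $I\subseteq A$, then $\K$ has a face with exactly one element in each $V_i$.
\end{fact}

Fix a solution $x$ of $\clp(T)$ and any partition of the items into heavy and light ones. Let $V$ be the set of pairs $v=(i,S)$ such that $x_{i,S}>0$ and $S$ has only light items. We call $i$ the \emph{owner} of $v$, and write $S_v=S$ and $x_v=x_{i,S}$.

\begin{lemma}[Reduction]\label{lemma:reduction}
Let $\K$ be a complex on $V$ with $\eta(\K[U])\geq x(U)$ for all $U\subseteq V$. Then there is a face $\sigma\in\K$ whose elements have distinct owners, such that all other agents can be given distinct heavy items in which they are interested.
\end{lemma}
\begin{proof}
For a heavy item $j$, let $\mathcal D_j$ be the complex whose nonempty faces are the singletons $\{(i,j)\}$ with $j\in B_i$. The owner of $(i,j)$ is $i$. Take the join of $\K$ and all the $\mathcal D_j$, and partition its vertices by owner.

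For $I\subseteq A$, let $U$ be the set of elements of $V$ with owner in $I$, and let $H$ be the set of heavy items in $\bigcup_{i\in I}B_i$. Every other bundle that $x$ uses for an agent of $I$ contains an item of $H$, so $|I|\leq x(U)+|H|$. The subcomplex induced by $I$ is the join of $\K[U]$ and $|H|$ complexes that have a nonempty face. Its connectivity is therefore at least $x(U)+|H|\geq|I|$, and Fact~\ref{fact:hall} gives the lemma.
\end{proof}

\begin{definition}[Fractional Packing]
A \emph{fractional packing} is a finite family $(S_v)_{v\in V}$ of nonempty subsets of $B$, with numbers $x_v>0$ such that $\sum_{v:\,j\in S_v}x_v\leq1$ for all $j\in B$. For $U\subseteq V$ we write $B(U)=\bigcup_{v\in U}S_v$ and $x^U=\prod_{v\in U}x_v$.
\end{definition}

The light bundles form a fractional packing, and so does each subfamily. The main step is the following.

\begin{theorem}[Connectivity from a Packing]\label{th:conn}
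Given a fractional packing and capacities $\mu_j>0$ for $j\in B$, let
\[
\K_\mu=\{\sigma\subseteq V:\ \mu(B(U))>|U| \text{ for all nonempty } U\subseteq\sigma\}.
\]
Then $\eta(\K_\mu)\geq\sum_{v\in V}x_v(\mu(S_v)-1)$.
\end{theorem}

\subsection{Weighting the Faces}

For $p\in(0,\infty)^B$, which may be thought of as a vector of prices, let $\ell_v(p)=\sum_{j\in S_v}p_j$. For every $\sigma\subseteq V$, whether or not it is a face, define a measure on $(0,\infty)^B$ by
\[
d\nu_\sigma=\prod_{v\in\sigma}\frac1{\ell_v(p)}\ \prod_{j\in B}p_j^{\mu_j-1}e^{-p_j}\,dp_j,
\]
and let $Z(\sigma)\in(0,\infty]$ be its total mass. For $\lambda>0$, let $\nu_\sigma^\lambda$ be the measure obtained by replacing each $\ell_v$ by $\ell_v+\lambda$. All moments of $\nu_\sigma^\lambda$ are finite, and its density increases to that of $\nu_\sigma$ as $\lambda$ decreases to $0$.

\begin{lemma}[Finite Mass]\label{lemma:finite}
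We have $Z(\sigma)<\infty$ if and only if $\sigma\in\K_\mu$.
\end{lemma}
\begin{proof}
Let $\sigma\in\K_\mu$. The defining inequalities are strict, so they still hold for the capacities $\alpha\mu$ with some $\alpha<1$. By the max-flow min-cut theorem, there are $y_{vj}\geq0$, for $v\in\sigma$ and $j\in S_v$, with $\sum_jy_{vj}=1$ and $\sum_vy_{vj}\leq\alpha\mu_j$. Since $\ell_v(p)\geq\max_{j\in S_v}p_j\geq\prod_jp_j^{y_{vj}}$, we get $Z(\sigma)\leq\prod_j\Gamma(\mu_j-\sum_vy_{vj})<\infty$.

Conversely, suppose that $\mu(B(U))\leq|U|$ for some nonempty $U\subseteq\sigma$. For an integer $l\geq0$, consider the box in which $p_j\in(2^{-l-1},2^{-l}]$ for $j\in B(U)$ and $p_j\in(\frac12,1]$ for all other $j$. In this box, $\ell_v\leq|B|2^{-l}$ for $v\in U$ and $\ell_v\leq|B|$ for all $v$. So its measure is at least $C\cdot2^{l(|U|-\mu(B(U)))}\geq C$, where $C>0$ does not depend on $l$. The boxes are disjoint, hence $Z(\sigma)=\infty$.
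\end{proof}

The next lemma expresses that each element of a face uses up one unit of capacity.

\begin{lemma}[First Moment]\label{lemma:first}
For every $\sigma\in\K_\mu$,
\[
\int\sum_{v\in V}x_v\ell_v\,d\nu_\sigma\geq\Big(\sum_{v\in V}x_v\mu(S_v)-|\sigma|\Big)Z(\sigma).
\]
\end{lemma}
\begin{proof}
The product of $p_j$ and the density of $\nu_\sigma^\lambda$ vanishes as $p_j\to0$ and as $p_j\to\infty$. Integrating its derivative with respect to $p_j$ gives
\[
\int\Big(\mu_j-p_j-\sum_{v\in\sigma:\,j\in S_v}\frac{p_j}{\ell_v+\lambda}\Big)d\nu_\sigma^\lambda=0.
\]
Let $\lambda\to0$ and apply monotone convergence to each term. We obtain $\int p_j\,d\nu_\sigma=(\mu_j-y_j)Z(\sigma)$, where
\[
y_j=\frac1{Z(\sigma)}\sum_{v\in\sigma:\,j\in S_v}\int\frac{p_j}{\ell_v}\,d\nu_\sigma\geq0
\qquad\text{and}\qquad \sum_{j\in B}y_j=|\sigma|.
\]
Now multiply the identity for $j$ by $\sum_{v:\,j\in S_v}x_v\in[0,1]$ and sum over $j$.
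\end{proof}

For second moments we use the following theorem.

\begin{fact}[Brascamp--Lieb Inequality~{\cite[Theorem 4.1]{BL}}]\label{fact:BL}
Let $W\in C^2(\mathbb R^d)$ have a positive definite Hessian everywhere and attain a minimum. Under the probability measure proportional to $e^{-W(\xi)}d\xi$, every $C^1$ function $b$ of finite variance satisfies
$\operatorname{Var}(b)\leq\mathbb E\big[\nabla b^{\top}(\nabla^2W)^{-1}\nabla b\big]$.
\end{fact}

\begin{lemma}[Second Moment]\label{lemma:second}
Let $\pi\subseteq V$, and let $b(p)=\sum_jb_jp_j$ be a linear function with $\int|b|\,d\nu_\pi<\infty$. If $Z(\pi)=\infty$ or $\int b\,d\nu_\pi=0$, then
\[
\int b^2\,d\nu_\pi\leq\int\sum_{j\in B}b_j^2p_j\,d\nu_\pi.
\]
\end{lemma}
\begin{proof}
In the coordinates $\xi_j=\log p_j$, the measure $\nu_\pi^\lambda$ is $e^{-W(\xi)}d\xi$ with
\[
W(\xi)=\sum_{j\in B}(e^{\xi_j}-\mu_j\xi_j)+\sum_{v\in\pi}\log\Big(\lambda+\sum_{j\in S_v}e^{\xi_j}\Big).
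\]
The second sum is convex and bounded below. Hence $\nabla^2W\succeq\operatorname{diag}(p)$, and $W$ attains a minimum. The derivative of $b$ with respect to $\xi_j$ is $b_jp_j$, so Fact~\ref{fact:BL} gives
\[
\int b^2\,d\nu_\pi^\lambda\leq\frac{\big(\int b\,d\nu_\pi^\lambda\big)^2}{\int d\nu_\pi^\lambda}+\int\sum_{j\in B}b_j^2p_j\,d\nu_\pi^\lambda.
\]
As $\lambda\to0$, the numerator of the fraction tends to $(\int b\,d\nu_\pi)^2<\infty$ by dominated convergence, and the denominator tends to $Z(\pi)$. Under either hypothesis the fraction tends to $0$. The other two integrals converge monotonically.
\end{proof}

\subsection{Finding an Allocation}

\begin{proofof}{Theorem~\ref{th:conn}}
For each $p$, give the span of the generators the inner product in which the $e_v$ are orthogonal and $|e_v|_p^2=1/(x_v\ell_v(p))$. Extend it to the exterior algebra as usual: the $e_\sigma$ are orthogonal and $|e_\sigma|_p^2=\prod_{v\in\sigma}|e_v|_p^2$. Then
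\begin{equation}\label{eq:measure}
|e_\sigma|_p^2\,d\nu_\emptyset=\frac{1}{x^\sigma}\,d\nu_\sigma\qquad\text{for all }\sigma\subseteq V.
\end{equation}
By Lemma~\ref{lemma:finite}, $\langle c,c'\rangle=\int\langle c,c'\rangle_p\,d\nu_\emptyset$ is a finite inner product on the chains of $\K_\mu$. Denote its norm by $\|\cdot\|$.

Suppose that $s=\eta(\K_\mu)$ is finite. Then $\K_\mu$ has a nonzero cycle $c=\sum_\sigma c_\sigma e_\sigma$ of size $s$ that is orthogonal to $\partial e_\pi$ for all faces $\pi$ of size $s+1$. Define
\[
a_j=\sum_{v:\,j\in S_v}x_ve_v\qquad\text{and}\qquad a(p)=\sum_{j\in B}p_ja_j=\sum_{v\in V}x_v\ell_v(p)e_v.
\]
We have $\langle a(p),e_v\rangle_p=1$ for all $v$. Hence, for each $p$, the map $\partial$ is the adjoint of left multiplication by $a(p)$. We estimate $\Phi=\int|a(p)\wedge c|_p^2\,d\nu_\emptyset$ from both sides.

\paragraph{Lower Bound.}
As $\partial c=0$, we have $|a(p)\wedge c|_p^2=\langle c,\partial(a(p)\wedge c)\rangle_p=\sum_vx_v\ell_v(p)\,|c|_p^2$. By~(\ref{eq:measure}) and Lemma~\ref{lemma:first},
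\begin{equation}\label{eq:lower}
\Phi=\sum_\sigma\frac{c_\sigma^2}{x^\sigma}\int\sum_{v\in V}x_v\ell_v\,d\nu_\sigma\geq\Big(\sum_{v\in V}x_v\mu(S_v)-s\Big)\|c\|^2.
\end{equation}

\paragraph{Upper Bound.}
Write $a(p)\wedge c=\sum_\pi b_\pi(p)e_\pi$, where $\pi$ runs over all subsets of $V$ of size $s+1$. Then $b_\pi(p)=\sum_jb_{\pi,j}p_j$, where $b_{\pi,j}$ is the coefficient of $e_\pi$ in $a_j\wedge c$.

We check that Lemma~\ref{lemma:second} applies to each $b_\pi$. This function is a linear combination of those $\ell_v$, $v\in\pi$, for which $\pi\setminus\{v\}$ is a face. For such $v$ we have $\int\ell_v\,d\nu_\pi=Z(\pi\setminus\{v\})<\infty$, so $b_\pi$ is integrable. If $\pi$ is not a face, then $Z(\pi)=\infty$ by Lemma~\ref{lemma:finite}. If $\pi$ is a face, then
\[
\frac1{x^\pi}\int b_\pi\,d\nu_\pi=\int\langle a(p)\wedge c,e_\pi\rangle_p\,d\nu_\emptyset=\langle c,\partial e_\pi\rangle=0.
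\]
Lemma~\ref{lemma:second} and~(\ref{eq:measure}) now give
\[
\Phi=\sum_\pi\frac1{x^\pi}\int b_\pi^2\,d\nu_\pi\leq\sum_\pi\frac1{x^\pi}\int\sum_{j\in B}b_{\pi,j}^2p_j\,d\nu_\pi=\int\sum_{j\in B}p_j|a_j\wedge c|_p^2\,d\nu_\emptyset.
\]
Since $a_j$ has degree one, $|a_j\wedge c|_p\leq|a_j|_p|c|_p$. Moreover, for every $p$,
\[
\sum_{j\in B}p_j|a_j|_p^2=\sum_{j\in B}p_j\sum_{v:\,j\in S_v}\frac{x_v}{\ell_v(p)}=x(V).
\]
Hence $\Phi\leq x(V)\|c\|^2$. Together with~(\ref{eq:lower}), this gives $s\geq\sum_vx_v\mu(S_v)-x(V)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:half}}
If $k=1$, apply Lemma~\ref{lemma:reduction} with all items declared heavy. Then $V=\emptyset$, and every agent receives an item.

If $k\geq2$, let $r=\lfloor k/2\rfloor$ and $\mu_j=1/r$ for all $j$. Every light bundle has $\mu(S_v)\geq k/r\geq2$. Applying Theorem~\ref{th:conn} to each subfamily shows that $\eta(\K_\mu[U])\geq x(U)$ for all $U\subseteq V$. The face $\sigma$ given by Lemma~\ref{lemma:reduction} satisfies $|B(U)|\geq r|U|$ for all $U\subseteq\sigma$. By Hall's theorem, the sets $S_v$, $v\in\sigma$, have pairwise disjoint subsets of size $r$, which we give to their owners. All other agents receive heavy items.
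\end{proofof}

\begin{proofof}{Theorem~\ref{th:general}}
Declare an item light if its weight is at most $\delta$, and let $\mu_j=2w_j/T$. Again $\mu(S_v)\geq2$, so Theorem~\ref{th:conn} and Lemma~\ref{lemma:reduction} give a face $\sigma$ with $w(B(U))\geq|U|\,T/2$ for all $U\subseteq\sigma$. By the max-flow min-cut theorem, the light items can be assigned fractionally so that the owner of each $v\in\sigma$ receives weight $T/2$. Apply Fact~\ref{fact:BD} to these agents and the light items. All other agents receive heavy items.
\end{proofof}

\section{Bundles of Three Light Items}\label{sec:three}

To give two out of three items we would use $\mu_j=\frac12$, for which Theorem~\ref{th:conn} yields only $\eta\geq x(V)/2$. We recover the missing factor by including the sets for which Hall's condition is tight.

\begin{theorem}[Connectivity for Triples]\label{th:triples}
Given a fractional packing with $|S_v|=3$ for all $v$, let
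\[
\K=\{\sigma\subseteq V:\ |B(U)|\geq2|U|\text{ for all }U\subseteq\sigma\}.
\]
Then $\eta(\K)\geq x(V)$.
\end{theorem}

\begin{proofof}{Theorem~\ref{th:three}}
Replace each light bundle by three of its items. Theorem~\ref{th:triples}, applied to each subfamily, shows that $\K$ satisfies the hypothesis of Lemma~\ref{lemma:reduction}. By Hall's theorem, the owners of the resulting face can be given two light items each.
\end{proofof}

Tight sets have infinite mass under the measures of Section~\ref{sec:gap}, so the proof of Theorem~\ref{th:triples} needs other weights. We define them explicitly, and then prove that two families of matrices are positive semidefinite (PSD).

\subsection{Weights and Extensions}

We work with \emph{sequences} $\sigma$ of elements of $V$, in which repetitions are allowed. We write $\sigma+v$ and $\sigma-v$ for inserting and deleting one entry. Let $G(\sigma)$ be the bipartite graph with a node for each item and a node, called a \emph{triple}, for each entry $v$ of $\sigma$. The triple $v$ is adjacent to the items of $S_v$.

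A component with $t$ triples and cycle rank $\beta$ (the number of edges minus the number of nodes, plus one) has $2t+1-\beta$ items. We call $\sigma$ \emph{good} if every component is a tree ($\beta=0$) or unicyclic ($\beta=1$). From now on a \emph{tree} always means a tree component, and an isolated item is a tree with $t=0$. Subsequences of good sequences are good. Counting items therefore shows that $\sigma$ is good if and only if its entries are distinct and form a face of $\K$. It also shows that, for good $\sigma$, the number of trees equals the number of items minus twice the number of triples.

\begin{definition}[Weights]
A tree $R$ with $t(R)$ triples has weight $g(R)=t(R)+1$. A unicyclic component has weight $2$, and any other component has weight $0$. Let $f(\sigma)$ be the product of the weights of the components of $G(\sigma)$.

For good $\sigma$, let $\theta_\sigma(j)=\frac1{2t(R)+1}$ if item $j$ lies in a tree $R$, and $\theta_\sigma(j)=0$ otherwise. For $v\in V$, let
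\[
\rho_\sigma(v)=\frac{f(\sigma+v)}{f(\sigma)}\qquad\text{and}\qquad L_\sigma(v)=\theta_\sigma(S_v)-1.
\]
\end{definition}

The values $\theta_\sigma(j)$ add up to $1$ on each tree, so $\sum_j(1-\theta_\sigma(j))=2|\sigma|$. The packing constraints give
\begin{equation}\label{eq:L}
\sum_{v\in V}x_vL_\sigma(v)=2x(V)-\sum_{j\in B}(1-\theta_\sigma(j))\sum_{v:\,j\in S_v}x_v\geq2(x(V)-|\sigma|).
\end{equation}

Fix a good sequence $\tau$. We call $v\in V$ an \emph{extension} of $\tau$ if $\tau+v$ is good, and say that $v$ \emph{meets} the components of $G(\tau)$ that contain an item of $S_v$. An element is an extension exactly when it meets at least two trees. There are three types, and for each we define numbers $\gamma_v$ and $\kappa_v$.
\begin{enumerate}
\item[] {\bf Type 1.} The items lie in three trees, of weights $g_1,g_2,g_3$. These merge into a tree of weight $g_1+g_2+g_3-1$. Let $\gamma_v$ be the reciprocal of this weight, and let $\kappa_v=1$.
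\item[] {\bf Type 2.} The items lie in two trees and a unicyclic component. Let $\gamma_v=0$ and $\kappa_v=1$.
\item[] {\bf Type 3.} Two items lie in one tree and the third in another tree. Let $\gamma_v=0$ and $\kappa_v=\frac12$.
\end{enumerate}
For type 1 we have $\rho_\tau(v)=1/(\gamma_vg_1g_2g_3)$. For types 2 and 3 the two trees, of weights $g_1$ and $g_2$, become part of a unicyclic component, and $\rho_\tau(v)=1/(\kappa_vg_1g_2)$.

For distinct trees $R,R'$ met by an extension $v$, let
\[
u_v(R)=1-\gamma_vg(R)\qquad\text{and}\qquad u_v(R,R')=1-\gamma_v(g(R)+g(R')).
\]
These numbers are defined to be $0$ if $v$ misses a tree in the argument. Note that if $v$ has type 1 and meets $R,R',R''$, then $u_v(R,R')=\gamma_v\,t(R'')$. For extensions $v$ and $w$, possibly equal, define
\begin{align*}
Q_\tau(v,w)={}&\sum_Ru_v(R)u_w(R)+\sum_{\{R,R'\}}\big(g(R)g(R')\min\{\kappa_v,\kappa_w\}-1\big)u_v(R,R')u_w(R,R')\\
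&+\gamma_v\gamma_w\cdot\mathbf 1[\text{$v$ and $w$ meet the same three trees}],\\
E_\tau(v,w)={}&\frac{Q_\tau(v,w)-1}{f(\tau)}+\frac{f(\tau+v+w)}{f(\tau+v)f(\tau+w)}.
\end{align*}

\begin{lemma}[Pairs of Extensions]\label{lemma:pairs}
The matrix $Q_\tau$ is PSD. Moreover:
\begin{enumerate}
\item[(a)] if $v$ and $w$ meet at most one common tree, then $E_\tau(v,w)=0$;
\item[(b)] if they meet exactly two common trees $R,R'$, then
\[
f(\tau)E_\tau(v,w)=g(R)g(R')\min\{\kappa_v,\kappa_w\}\,u_v(R,R')\,u_w(R,R');
\]
\item[(c)] if they meet three common trees, with $t_l$ triples and weights $g_l=t_l+1$ for $l=1,2,3$, then
\[
f(\tau)E_\tau(v,w)=\gamma_v^2\,g_1g_2g_3\sum_{l=1}^3\frac{t_l^2}{g_l}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For nonnegative numbers $z_v$, the matrix $\min\{z_v,z_w\}=\int_0^\infty\mathbf 1[z<z_v]\,\mathbf 1[z<z_w]\,dz$ is PSD. If $v$ meets $R$ and $R'$, then $z_v=g(R)g(R')\kappa_v-1$ is nonnegative, because a tree containing two items has weight at least $2$. So each term of the second sum in $Q_\tau$ is PSD. The remaining terms are sums of PSD matrices of rank one.

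Let $q=\rho_{\tau+v}(w)/\rho_\tau(w)$. This number is symmetric in $v$ and $w$, and $f(\tau)E_\tau(v,w)=Q_\tau(v,w)-1+q$.

(a) If there is no common tree, then adding $v$ changes neither the type of $w$ nor its trees. So $q=1$ and $Q_\tau(v,w)=0$. Suppose that there is one common tree $R$, of weight $g$. If both have type 1, then $q=\gamma_v\gamma_wg(\gamma_v^{-1}+\gamma_w^{-1}-g)$. If only $v$ has type 1, then $q=\gamma_vg$. If neither has type 1, then $q=0$. In all cases $1-q=(1-\gamma_vg)(1-\gamma_wg)=Q_\tau(v,w)$.

(b) Let $g,g'$ be the two weights. If both have type 1, then $w$ has type 3 for $\tau+v$, and $q=2\gamma_v\gamma_wgg'$. Otherwise $\tau+v+w$ is not good, and the same formula holds with both sides zero. Hence
\[
u_v(R)u_w(R)+u_v(R')u_w(R')-1+q=1-(\gamma_v+\gamma_w)(g+g')+\gamma_v\gamma_w(g+g')^2,
\]
which equals $u_v(R,R')u_w(R,R')$. Adding the term of $Q_\tau$ for $\{R,R'\}$ gives the formula.

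(c) Here $q=0$ and $\gamma_v=\gamma_w=\gamma$, where $1/\gamma=\sum_lg_l-1$. We have
\[
\sum_l(1-\gamma g_l)^2-1=\gamma^2\sum_lg_l^2-2\gamma=\gamma^2\Big(\sum_lt_l^2-1\Big).
\]
The second sum in $Q_\tau$ equals $\gamma^2\sum_l(g_1g_2g_3/g_l-1)t_l^2$, and the last term equals $\gamma^2$. These three quantities add up to the stated value.
\end{proof}

\subsection{Local Positivity}

Let $\pi$ be any sequence, good or not. We define a symmetric matrix $N_\pi$ whose \emph{indices} are the entries $v$ of $\pi$ for which $\pi-v$ is good. Repeated entries count as different indices. For distinct indices $v$ and $w$, both are extensions of $\pi-v-w$, and we let
\[
N_\pi(v,v)=\frac{\rho_{\pi-v}(v)-L_{\pi-v}(v)}{f(\pi-v)},\qquad N_\pi(v,w)=E_{\pi-v-w}(v,w).
\]

\begin{lemma}[Local Positivity]\label{lemma:local}
For every sequence $\pi$, the matrix $N_\pi$ is PSD.
\end{lemma}
\begin{proof}
Write $N=N_\pi$, and write $\tau=\pi-v-w$ when discussing the entry $N(v,w)$. By Lemma~\ref{lemma:pairs}(a), this entry is zero unless $v$ and $w$ lie on a common cycle of $G(\pi)$. So $N$ has one block for each component. If a component contains an index, then all other components have positive weight, and they only scale its block by a positive constant. We may therefore discard them and assume that $G(\pi)$ is connected.

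Let $G(\pi)$ have $M$ triples and cycle rank $\beta$. For an index $v$, the graph $G(\pi-v)$ has $(2M+1-\beta)-2(M-1)=3-\beta$ trees. Hence $\beta\leq3$. Likewise $G(\tau)$ has $4-\beta$ trees. In the first two cases below we use that $\theta\leq1/g(R)$ on a tree $R$.

\paragraph{Case $\beta=0$.}
The matrix is diagonal, and each $v$ has type 1 for $\pi-v$. If its trees have weights $g_1,g_2,g_3$, then
\[
\rho_{\pi-v}(v)-L_{\pi-v}(v)\geq\frac{g_1+g_2+g_3-1}{g_1g_2g_3}-\sum_{l=1}^3\frac1{g_l}+1=\prod_{l=1}^3\Big(1-\frac1{g_l}\Big)\geq0.
\]

\paragraph{Case $\beta=1$.}
A triple $v$ off the cycle has type 2 for $\pi-v$. Its off-diagonal entries vanish, and as above $\rho_{\pi-v}(v)-L_{\pi-v}(v)\geq(1-\frac1{g_1})(1-\frac1{g_2})\geq0$.

Let $v$ be on the cycle. Then $G(\pi-v)$ consists of two trees. One contains a single item of $S_v$ and has, say, $t_v$ triples. The other contains two items of $S_v$ and has weight $h_v=M-t_v$. Thus $f(\pi-v)=(t_v+1)h_v$ and $f(\pi)=2$, so
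\[
f(\pi-v)^2N(v,v)\geq2-h_v-2(t_v+1)+(t_v+1)h_v=t_v(h_v-2)\geq t_v\sum_{w\neq v}t_w.
\]
The sum is over the other triples on the cycle, and the last step uses that the cycle contains at least two triples. For such a triple $w$, both $v$ and $w$ have type 1 for $\tau$. Their common trees $R,R'$ are those containing the two arcs of the cycle. We have $u_v(R,R')=t_v/h_w$, $u_w(R,R')=t_w/h_v$ and $f(\tau)=g(R)g(R')(t_v+1)(t_w+1)$. Lemma~\ref{lemma:pairs}(b) gives
\[
f(\pi-v)f(\pi-w)N(v,w)=t_vt_w.
\]
So, after row and column $v$ are multiplied by $f(\pi-v)$, the matrix is diagonally dominant with a nonnegative diagonal. Hence it is PSD.

\paragraph{Case $\beta=2$.}
Let the \emph{core} be the graph left after repeatedly deleting leaves from $G(\pi)$. It is either a \emph{theta} (three internally disjoint paths with the same ends) or a \emph{dumbbell} (two cycles joined by a path, possibly of length zero). The indices are the triples of the core. We call an index \emph{ordinary} or \emph{branching} according to whether its degree in the core is $2$ or $3$.

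For an index $v$, let $R_v$ be the unique tree of $G(\pi-v)$, let $t_v=t(R_v)$, and let $d_v$ be the number of items of $S_v$ in $R_v$. Since $f(\pi)=0$,
\begin{equation}\label{eq:diag}
N(v,v)=\frac{2t_v+1-d_v}{(2t_v+1)f(\pi-v)}\geq0.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $v$ is ordinary, then $d_v=1$ and $R_v$ is disjoint from the core. If in addition $v$ lies on a cycle, then $f(\pi-v)=2(t_v+1)$.
\item If $v$ is branching in a dumbbell, then $d_v=2$ and $f(\pi-v)=2(t_v+1)$. The core nodes in $R_v$ are the other nodes of the cycle through $v$.
\item If $v$ is branching in a theta, then $d_v=3$ and $f(\pi-v)=t_v+1=M$. All other nodes are in $R_v$.
\end{itemize}
Suppose that $w\notin R_v$ and $v\notin R_w$. Then $R_v$ and $R_w$ are two of the three trees of $G(\tau)$, and neither is met by both $v$ and $w$. So $N(v,w)=0$. Thus a nonzero off-diagonal entry involves a branching index $v$ and an index in $R_v$.

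Let $v$ be branching, and let $W_v$ be the set of ordinary indices in $R_v$. Each $w\in W_v$ lies on a cycle. It has type 1 for $\tau$, with $\gamma_w=1/(t_v+1)$, and it meets $R_w$ and two other trees $R,R'$. The triple $v$ meets $R$ and $R'$ but not $R_w$. In a theta, $v$ has type 3 and $f(\tau)=g(R)g(R')(t_w+1)$. In a dumbbell, $v$ has type 2 and $f(\tau)=2g(R)g(R')(t_w+1)$. In both cases Lemma~\ref{lemma:pairs}(b) gives
\[
N(v,w)=\frac{t_w}{2(t_v+1)(t_w+1)}.
\]
Obtain $N'$ from $N$ by multiplying the row and column of each branching $v$ by $t_v+1$, and those of each ordinary $w$ by $2(t_w+1)$. For branching $v$ we have $t_v\geq1$, and for $w\in W_v$ the above formula and~(\ref{eq:diag}) yield
\[
N'(v,w)=t_w,\qquad N'(w,w)\geq2t_w,\qquad
N'(v,v)\geq\begin{cases}(t_v-1)/2&\text{in a dumbbell,}\\ t_v-1&\text{in a theta.}\end{cases}
\]
Also $\sum_{w\in W_v}t_w\leq t_v-1$, since the trees $R_w$ are disjoint parts of $R_v$ that contain no element of $W_v$.

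Suppose first that the core is not a theta with two branching indices. Then the sets $\{v\}\cup W_v$ are disjoint blocks of $N'$, and $N'$ is diagonal outside them. The quadratic form of such a block is at least
\[
\sum_{w\in W_v}t_w\Big(\frac12y_v^2+2y_vy_w+2y_w^2\Big)=\sum_{w\in W_v}\frac{t_w}2(y_v+2y_w)^2\geq0.
\]

Now suppose that the core is a theta with branching indices $v$ and $v'$. Then $t_v=t_{v'}=M-1$, and $W_v=W_{v'}$ contains all other indices. The graph $G(\pi-v-v')$ consists of three trees, with $t_1+t_2+t_3=M-2$ triples, and each is met by both $v$ and $v'$. Lemma~\ref{lemma:pairs}(c), with $\gamma_v=1/M$, shows that $z=N'(v,v')$ equals $\sum_lt_l^2/(t_l+1)$. So $0\leq z\leq M-2$. Since $2y_w^2+2y_w(y_v+y_{v'})\geq-\frac12(y_v+y_{v'})^2$, the quadratic form of $N'$ is at least
\[
(M-2)(y_v^2+y_{v'}^2)+2zy_vy_{v'}-\frac{M-2}2(y_v+y_{v'})^2
=\frac z2(y_v+y_{v'})^2+\frac{M-2-z}2(y_v-y_{v'})^2\geq0.
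\]

\paragraph{Case $\beta=3$.}
For an index $v$, the graph $G(\pi-v)$ has no tree. So $L_{\pi-v}(v)=-1$ and $N(v,v)=1/f(\pi-v)$. For two indices $v$ and $w$, the graph $G(\tau)$ has exactly two trees $R,R'$. Both $v$ and $w$ meet them and have type 2 or 3. Since $g(R)g(R')\kappa_v/f(\tau)=1/f(\tau+v)=N(w,w)$, and symmetrically for $w$, Lemma~\ref{lemma:pairs}(b) gives $N(v,w)=\min\{N(v,v),N(w,w)\}$. Such a matrix is PSD, as noted in the proof of Lemma~\ref{lemma:pairs}.
\end{proof}

\subsection{Summing the Local Inequalities}

\begin{proofof}{Theorem~\ref{th:triples}}
Let $0\leq s<x(V)$. We show that every cycle of size $s$ is a boundary. This holds for $s=0$, since $V$ is nonempty and all singletons are faces. So let $s\geq1$. Give the chains of $\K$ the inner product in which the $e_\sigma$ are orthogonal with squared norm $1/(x^\sigma f(\sigma))$. It suffices to show that a cycle $c$ of size $s$ that is orthogonal to all boundaries is zero.

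For a sequence $\sigma=(v_1,\ldots,v_s)$, let $x^\sigma=\prod_lx_{v_l}$. If $\sigma$ is good, define $\psi(\sigma)$ so that $x^\sigma\psi(\sigma)$ is the coefficient of $e_{v_1}\wedge\cdots\wedge e_{v_s}$ in $c$. Otherwise let $\psi(\sigma)=0$. The function $\psi$ is alternating, and $\partial c=0$ says that
\begin{equation}\label{eq:cycle}
\sum_{v\in V}x_v\psi(v,\tau)=0\qquad\text{for all }\tau\in V^{s-1}.
\end{equation}

For $\pi=(v_0,\ldots,v_s)\in V^{s+1}$, let $y_a=(-1)^a\psi(\pi-v_a)$. Below, $a$ and $b$ run over the positions of the indices of $N_\pi$. For $a\neq b$ and $\tau=\pi-v_a-v_b$, alternation gives $y_ay_b=-\psi(v_a,\tau)\psi(v_b,\tau)$. Expanding the definition of $N_\pi$ and using Lemma~\ref{lemma:local}, we get
\begin{align*}
0\leq y^\top N_\pi y={}&f(\pi)\Big(\sum_a\frac{y_a}{f(\pi-v_a)}\Big)^2-\sum_a\frac{L_{\pi-v_a}(v_a)}{f(\pi-v_a)}\,\psi(\pi-v_a)^2\\
&-\sum_{a\neq b}\frac{Q_\tau(v_a,v_b)-1}{f(\tau)}\,\psi(v_a,\tau)\psi(v_b,\tau).
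\end{align*}
The first term vanishes: either $f(\pi)=0$, or $\pi$ is good and the sum in the square is the inner product of $c$ with $\partial(e_{v_0}\wedge\cdots\wedge e_{v_s})$. Multiply by $x^\pi/(s+1)$ and sum over all $\pi\in V^{s+1}$, including those with repeated entries. This gives
\[
\sum_{\sigma}\frac{x^\sigma\psi(\sigma)^2}{f(\sigma)}\sum_{v\in V}x_vL_\sigma(v)
+s\sum_{\tau}\frac{x^\tau}{f(\tau)}\sum_{v,w}(Q_\tau(v,w)-1)\,x_v\psi(v,\tau)\,x_w\psi(w,\tau)\leq0,
\]
where $\sigma$ and $\tau$ run over the good sequences of lengths $s$ and $s-1$, and $(v,w)$ runs over all ordered pairs of extensions of $\tau$, equal or not.

By~(\ref{eq:cycle}), the constant $-1$ contributes nothing to the second term. Since $Q_\tau$ is PSD, that term is nonnegative. By~(\ref{eq:L}), $\sum_vx_vL_\sigma(v)\geq2(x(V)-s)>0$ for every good $\sigma$. Hence $\psi=0$, and so $c=0$.
\end{proofof}

\section{Lower Bound for the Integrality Gap}\label{sec:lower}

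We construct an instance in which every allocation leaves a long chain of agents without heavy items, where consecutive agents share about half of their light items.

\medskip
\begin{proofof}{Theorem~\ref{th:lower}}
The agents come in groups of $r+1$. Each group has $r$ heavy items of its own, in which all its agents are interested. It also has a \emph{base} $P$, which is a set of $r$ or $r+1$ light items. Each agent $i$ of the group is given a subset $P_i\subseteq P$ as follows.
\begin{enumerate}
\item If $|P|=r+1$, the sets $P_i$ are the $r+1$ subsets of $P$ of size $r$.
\item If $|P|=r$, the sets $P_i$ are $P$ itself and its $r$ subsets of size $r-1$.
\end{enumerate}
In both cases each item of $P$ lies in exactly $r$ of the sets $P_i$. The light items in which agent $i$ is interested are those of $P_i\cup O_i$, where $O_i$ is a set of $2r-|P_i|\in\{r,r+1\}$ new light items.

The groups are arranged in $2r+3$ levels. The first level has one group, whose base consists of $r+1$ new light items. For each agent $i$ outside the last level, the next level has one group with base $O_i$.

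\paragraph{Fractional Solution.}
Since $2r\epsilon\leq1$, each agent has the following $r+1$ disjoint bundles in $C(i,2r\epsilon)$: its $r$ heavy items taken singly, and $P_i\cup O_i$. Give each of them the value $\frac1{r+1}$. At most $r+1$ agents are interested in any item, so this is a solution of $\clp(2r\epsilon)$. By Theorem~\ref{th:half}, $\opt\geq r\epsilon$.

\paragraph{Integral Solutions.}
In any allocation, each group has an agent without a heavy item. Hence there are such agents $i_1,\ldots,i_{2r+3}$, where $i_1$ is in the first group and $i_{l+1}$ is in the group with base $O_{i_l}$. All their light items lie in the first base and the sets $O_{i_l}$. We have $|O_{i_1}|=r$, and $|O_{i_l}|=r+1$ implies $|O_{i_{l+1}}|=r$. So at least $r+2$ of these sets have size $r$, and the agents together receive at most
\[
(r+1)+(2r+3)(r+1)-(r+2)<(2r+3)(r+1)
\]
light items. One of them receives at most $r$, which shows that $\opt\leq r\epsilon$.
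\end{proofof}

\end{document}
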